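\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{\bf Existence of secant planes:\\ linear series along an arbitrary curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an existence theorem for secant planes that applies to every linear series on every smooth complex curve. If the expected dimension of the space of $d$-secant $(d-r-1)$-planes to a $g^s_m$ is positive, then such a plane exists exactly when the curve carries some $g^{s-d+r}_{m-d}$. When the series has index of speciality at least two, the plane always exists. Neither the bound on the dimension nor the bound on the speciality can be lowered. The proof shows that a family of tautological intersection numbers, any one of which may vanish, cannot vanish simultaneously. As an application, we extend the Coppens--Martens inequality between gonality and Clifford index to series of every dimension. We also study the case of expected dimension zero, where we show under a numerical hypothesis that a series without secant planes is a rational multiple of the canonical class.
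\end{abstract}

\section{Introduction: Brill--Noether existence for pairs of series}

The existence half of the Brill--Noether theorem holds on every curve: if $\rho(g,s,m)\geq 0$, then each smooth curve of genus $g$ carries a $g^s_m$. The reason is that the virtual class of the space of series is visibly nonzero. The corresponding question for secant planes goes back to Cayley and Castelnuovo. Here too there is a virtual class, computed by Macdonald \cite{M1}. But it is an alternating sum, which can be zero or negative, and it has not led to a general existence theorem.

Let $C$ be a smooth connected complex projective curve of genus $g$, with canonical class $K$, and let $\ell=(L,V)$ be a $g^s_m$ on $C$. Following Cotterill \cite{Co}, by a {\it $d$-secant $(d-r-1)$-plane} to $\ell$ we mean an inclusion
\begin{equation}\label{inclusion}
g^{k-1}_{m-d}+D\hookrightarrow \ell, \qquad k:=s+1-d+r.
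\end{equation}
That is, we mean an effective divisor $D$ of degree $d$, together with a $k$-dimensional subspace $W\subset V$ of sections vanishing along $D$. The case $k=1$ is trivial, so {\it we assume throughout that $k\geq 2$}. The space of inclusions \eqref{inclusion} has expected dimension
\[
\mu:=d-rk.
\]
We will often use the equivalent relation
\begin{equation}\label{smu}
s=(k-1)(r+1)+\mu .
\end{equation}
The problem is to decide when $\mu\geq0$ forces an inclusion \eqref{inclusion} to exist. It does not always do so, since $C$ may have no $g^{k-1}_{m-d}$ at all. For example, an elliptic quartic in $\mathbb{P}^3$ has no trisecant lines, although $\mu=1$.

For a {\it general} curve, with $\ell$ allowed to vary, the theory is well developed. Cotterill \cite{Co} and Farkas \cite{Fa} proved nonexistence theorems, as well as existence in certain ranges. Cotterill, He and Zhang \cite{CHZ} studied positivity in Macdonald's formula by degeneration. Recently Cela and Lian \cite{CL} determined exactly when a general curve has {\it some} $g^s_m$ with a prescribed secant plane. For a {\it fixed} complete series on a general curve, Ungureanu \cite{U} obtained existence when $\mu\geq (h^1(L)-1)(k-1)$.

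For an {\it arbitrary} curve much less is known. Macdonald's formula can be evaluated usefully when $g-m+s\leq1$; see \cite[p.~356]{ACGH}. Beyond that range, the main result is due to Coppens and Martens \cite[Thm.~1.2]{CM}: a secant plane exists if $m\geq 2d-1$ and $\mu\geq k-1$. By \eqref{smu}, the largest value of $r$ allowed by the dimension count, for given $s$ and $k$, has $0\leq\mu\leq k-2$. So their theorem never reaches the extremal secant planes.

In this work we solve the problem whenever $\mu>0$, with no restriction on the curve, the series, the degree or the genus. By \eqref{smu}, this accounts for {\it every} expected secant plane unless $k-1$ divides $s$.

\subsection{Roadmap}
Our main result is the following.

\begin{thm}\label{main}
Let $\ell=(L,V)$ be any $g^s_m$ on any smooth curve $C$. Assume that $r\geq1$ and $\mu>0$.
\begin{enumerate}
\item[(a)] If $h^1(L)\geq2$, then $\ell$ has a $d$-secant $(d-r-1)$-plane.
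\item[(b)] In all cases, $\ell$ has a $d$-secant $(d-r-1)$-plane if and only if $C$ carries a $g^{k-1}_{m-d}$.
\end{enumerate}
\end{thm}

Both hypotheses in (a) are sharp. The canonical series of a general curve of genus $g\geq5$ has $h^1=1$ and includes no $g^1_3$, although $\mu=1$ for that problem. A smooth plane curve of degree at least $5$ has $h^1\geq 3$ and no double points, and for double points $\mu=0$.

Taking $k=a+1$ and $r=\lceil s/a\rceil-2$ gives the following consequence (the case $r=0$ being trivial).

\begin{cor}
Let $1\leq a<s$. Every $g^s_m$ with $g-m+s\geq2$ includes a $g^a_{m'}$, where
\[
m'=m-(s-a)-\lceil s/a\rceil+2 .
\]
In particular, the Brill--Noether loci in $\mathcal{M}_g$ satisfy $\mathcal{M}^s_{g,m}\subset\mathcal{M}^a_{g,m'}$.
\end{cor}

For $a=1$ this recovers the inequality $\operatorname{gon}(C)\leq\operatorname{Cliff}(C)+3$ of \cite{CM}. When $a$ does not divide $s$, the degree $m'$ is exactly the one predicted by counting secant planes. Such predicted containments are studied by Haburcak \cite{Ha}.

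In Section 2 we address the validative problem, and deduce Theorem~\ref{main} from the following statement.

\begin{thm}\label{moving}
Let $\ell$ be a complete $g^s_m$ with $h^1(L)\geq2$. Assume that $r\geq0$ and $\mu\geq k-1$. Then the series $(L(-D),W)$ arising from inclusions \eqref{inclusion} form a closed subset of $G^{k-1}_{m-d}(C)$ of dimension at least $\mu$.
\end{thm}

The deduction uses the method of Fulton, Harris and Lazarsfeld \cite{FHL} for imposing a base point on a large family of series. The obstacle to applying that method to secant planes is that $D$ may move in a linear system, so that a large family of secant planes yields only a small family of included series. This really happens for the canonical series. Theorem~\ref{moving} says that it cannot happen along all components once $h^1(L)\geq2$.

Section 3 contains the enumerative study that proves Theorem~\ref{moving}. We write the tautological numbers of the space of secant planes as contour integrals, and obtain recurrences in the genus by integrating by parts, as Aomoto \cite{Ao} did for Selberg integrals. If Theorem~\ref{moving} failed, the recurrences would force the integrals over two different contours to be proportional. We show that they are not.

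In Section 4 we turn to the boundary case $\mu=0$. We do not classify the exceptions there, but we prove the following restriction.

\begin{thm}\label{boundary}
Assume that $r\geq1$, $\mu=0$ and $h^1(L)\geq2$, and that $\ell$ has no $d$-secant $(d-r-1)$-plane. Then $\ell$ is complete and Macdonald's number vanishes. If moreover $r=1$ or $g\geq2m-3s+2$, then $(2g-2)L-mK$ is torsion in $\Pic(C)$.
\end{thm}

The case $r=1$ is that of $d$-secant $(d-2)$-planes to a $g^{2d-2}_m$, whose virtual numbers were computed in \cite{Co}.

\section{Validative study}

Fix a point $p\in C$, and normalize all Poincar\'e bundles to be trivial along $p$. Let $\cW$ denote the tautological rank-$k$ bundle of sections over $G^{k-1}_n(C)$. For $p'\in C$, let $X_{p'}\subset C_n$ denote the divisor in the symmetric product consisting of divisors containing $p'$. We will use four standard facts about positivity.

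\begin{itemize}
\item {\bf P1.} If $E$ is an ample bundle of rank $k$ on a projective variety of dimension $i\leq k$, then $\int c_i(E)>0$ \cite{BG}. Hence, on a projective variety of dimension at least $k$, every section of an ample bundle of rank $k$ has a zero.
\item {\bf P2.} The divisor $X_{p'}$ is ample \cite[Ch.~VII, \S2]{ACGH}.
\item {\bf P3.} If $Z\subset G^{k-1}_n(C)$ is closed and $Z\to\Pic^n(C)$ is finite, then $\cW^{\vee}|_Z$ is ample. Indeed, it is a quotient of the pullback of a dual Picard bundle, which is ample \cite[Ch.~VII, \S2]{ACGH}.
\item {\bf P4.} The locus $W^a_n(C)$ meets every closed subvariety of $\Pic^n(C)$ of dimension at least $(a+1)(g-n+a)$ \cite{FL}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Theorem~\ref{moving}]
The condition in (b) is clearly necessary. So we assume that $h^1(L)\geq2$ or that $C$ carries a $g^{k-1}_{m-d}$, and we produce an inclusion \eqref{inclusion}.

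\medskip
{\it Case 1: $\ell$ is complete and $h^1(L)\geq2$.} Replacing $(d,r)$ by $(d-1,r-1)$ preserves $k$ and raises $\mu$ to $\mu+k-1\geq k$. By Theorem~\ref{moving}, there is a closed subvariety $Z\subset G^{k-1}_{m-d+1}(C)$ of dimension at least $k$ whose members have the form $(L(-D),W)$ with $D\in C_{d-1}$.

If $h^0(L(-D))>k$ for some member, then $D+p$ is the divisor we want. Otherwise $Z$ injects into the Picard variety. By P3 and P1, the map $\cW\to\cO_Z$ given by evaluation at $p$ vanishes at some $(L(-D),W)$. Again $D+p$ is the divisor we want.

\medskip
{\it Case 2: $\ell$ is complete and $h^1(L)=0$.} Let $A\in W^{k-1}_{m-d}(C)$. If $d\geq g$, then $L\otimes A^{-1}$ is effective and we are done. If $d<g$, the bundles $L(-D)$ with $D\in C_d$ form a subvariety of dimension $d\geq kr$. Since $g-(m-d)+k-1=r$, this subvariety meets $W^{k-1}_{m-d}(C)$, by P4.

\medskip
{\it Case 3: $\ell$ is complete and $h^1(L)=1$.} Write $L=K(-B)$ with $B$ effective of degree $b=g-s-1$. By Riemann--Roch, the locus
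\[
\{D'\in C_{d+b} : h^0(K(-D'))\geq k\}=C^r_{d+b}
\]
contains the divisors residual to our $g^{k-1}_{m-d}$, so it is nonempty. It is determinantal, so it has dimension at least $d+b-rk\geq b$. Applying P2 once for each point of $B$, and removing that point each time, we find a member of the form $D+B$. Then $h^0(L(-D))\geq k$.

\medskip
{\it Case 4: $\ell$ is incomplete.} We argue by induction on the codimension of $V$ in $H^0(L)$. Choose $V\subset V'\subset H^0(L)$ with $\dim V'/V=1$, and let
\[
Y=\{D\in C_d:\dim V'(-D)\geq k\}.
\]
This is a secant locus of $(L,V')$, with $r$ replaced by $r-1$ and $\mu$ by $\mu+k$. It is all of $C_d$ if $r=1$, and it is nonempty by induction otherwise. Let $Z$ be a component of $Y$. Then $\dim Z\geq\mu+k\geq k$.

If $\dim V'(-D)>k$ for some $D\in Z$, we are done. Otherwise the spaces $V'(-D)$ form a bundle $S$ of rank $k$ on $Z$. Evaluating sections of $L(-D)$ at more than $m-d$ distinct points $p_j$ realizes $S$ as a subbundle of $\bigoplus_j\cO(-X_{p_j})$. So $S^{\vee}$ is ample, by P2. By P1, the map $S\to (V'/V)\otimes\cO_Z$ vanishes at some $D$, and there $V'(-D)\subset V$.
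\end{proof}

\noindent{\bf NB:} The inductive step in Case 4 uses only $\mu\geq0$. So an incomplete series with $h^1(L)\geq2$ has secant planes even when $\mu=0$.

\section{Enumerative study}

In this section we prove Theorem~\ref{moving}. We use standard properties of the Schur polynomials $s_\lambda$, for which see \cite[Ch.~I]{M3}.

\subsection{Tautological numbers as contour integrals}

Fix integers $k\geq2$, $h\geq2$ and $q\geq0$. For variables $z_1,\dots,z_k$, set
\[
y_a=z_a^{-1},\qquad \sigma=z_1+\dots+z_k,\qquad \Delta=\prod_{a<b}(z_a-z_b).
\]
For each integer $t\geq0$, which will play the role of the genus, let
\[
F_t=(1+\sigma)^t\prod_{a=1}^k(1+z_a)^{-h},\qquad \omega_t=\Delta^2\,F_t\prod_{a=1}^k z_a^{-q-k}.
\]
The function $\omega_t$ is symmetric, and holomorphic on $(\mathbb{C}\setminus\{0,-1\})^k$. Let $\alpha$ and $\beta$ be small positively oriented circles around $0$ and $-1$, respectively.

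By the orthogonality of Schur polynomials, the coefficient of $s_\lambda$ in a symmetric function $F(z_1,\dots,z_k)$ holomorphic near the origin is
\begin{equation}\label{orth}
[s_\lambda]F=\kappa\int_{\alpha^k}s_\lambda(y)\,\Delta^2\,F\prod_a z_a^{-k}\,dz,
\end{equation}
where $\kappa\neq0$ depends only on the number of variables. For a symmetric polynomial $\tau(y_1,\dots,y_k)$, define
\[
I_t(\tau)=\kappa\int_{\alpha^k}\tau(y)\,\omega_t\,dz,\qquad\text{so that}\qquad I_t(s_\nu)=[s_{\nu+(q^k)}]F_t .
\]

Now let $\ell$ be a complete $g^s_m$ with $h^1(L)=h$. Let $\cD\subset C_d\times C$ be the universal divisor, $\pi$ the projection to $C_d$, and $E=\pi_*(L|_{\cD})$ the secant bundle. Let $S$ be the tautological subbundle on the Grassmannian $G(k,V)$. The inclusions \eqref{inclusion} are parametrized by the zero scheme
\[
\Sigma\subset C_d\times G(k,V)
\]
of the evaluation map $S\to E$. It carries a localized top Chern class $[\Sigma]^{\rm vir}\in A_\mu(\Sigma)$ \cite[\S14.1]{Fu}.

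Write $X=X_p$. The bundle $\cA=L(-\cD)\otimes\pi^*\cO(X)$ is trivial along $C_d\times\{p\}$, so it is the pullback of the normalized Poincar\'e bundle. Hence the morphism
\[
\varphi:\Sigma\to G^{k-1}_{m-d}(C),\qquad (D,W)\mapsto(L(-D),W)
\]
pulls $\cW$ back to $S(X)$, which we also denote by $\cW$. Let $x$ be the class of $X$, let $\theta$ be the pullback of the theta class, and write $(g)_i=g(g-1)\cdots(g-i+1)$.

\begin{lem}\label{numbers}
Take $q=r$. If $\tau$ is symmetric and homogeneous, and $i+\deg\tau\leq\mu$, then
\[
\int_{[\Sigma]^{\rm vir}}\tau(\cW^\vee)\,\theta^i\,x^{\mu-i-\deg\tau}=(g)_i\,I_{g-i}(\tau),
\]
where $\tau$ is evaluated on the Chern roots of $\cW^\vee$.
\end{lem}

\begin{proof}
We may assume that $\tau=s_\nu$. Note that $S^\vee\otimes E=\cW^\vee\otimes E(X)$. By the formula for Chern numbers of kernel bundles \cite{HT,Pr}, the class $s_\nu(\cW^\vee)\,c_{\rm top}(\cW^\vee\otimes E(X))$ pushes forward to
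\begin{equation}\label{push}
\det\bigl(c_{\nu_a+r-a+b}(E(X)-V\otimes\cO(X))\bigr)_{1\leq a,b\leq k}
\end{equation}
on $C_d$. In $K$-theory we have $E(X)-V\otimes\cO(X)=-R\pi_*\cA-\cO(X)^{\oplus h}$. Since $c(-R\pi_*\cA)=e^\theta$ \cite[Ch.~VII, \S4]{ACGH}, the Chern polynomial of this class is $e^{\theta z}(1+xz)^{-h}$. By Cauchy's identity, \eqref{push} is therefore the coefficient of $s_{\nu+(r^k)}(z)$ in
\[
e^{\theta\sigma}\prod_a(1+xz_a)^{-h}.
\]
It remains to use Poincar\'e's formula $\int_{C_d}\theta^jx^{d-j}=(g)_j$ and the identity
\[
\sum_j(g)_{i+j}\,\sigma^j/j!=(g)_i(1+\sigma)^{g-i}. \qedhere
\]
\end{proof}

\subsection{Recurrences in the genus}

Let $e_i$ be the $i$th elementary symmetric polynomial in $y_1,\dots,y_k$. For $0\leq i\leq k$, set
\[
J_i(t)=I_t(e_i),\qquad t_i=(k-i)(q+h-i).
\]
We also set $J_{-1}=J_{k+1}=0$ and
\[
t_*=h+(k-1)(q+2).
\]

\begin{lem}\label{rec}
Let $t\geq0$. When $t=0$, the terms below involving $t-1$ are to be omitted.
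\begin{enumerate}
\item[(i)] For $\tau$ symmetric and homogeneous of degree $j$, let $\tau'=\sum_ay_a^2\,\partial\tau/\partial y_a+(q+k)e_1\tau$, which has degree $j+1$. Then
\begin{equation}\label{lower}
I_t(\tau')=(t-t_0-j)\,I_t(\tau)+t(k-1)\,I_{t-1}(\tau).
\end{equation}
\item[(ii)] For $0\leq i\leq k$,
\begin{equation}\label{R}
\begin{split}
(i+1)(q+k-i)J_{i+1}(t)={}&(t-t_i)J_i(t)\\
&+t\bigl[(k-i-1)J_i(t-1)-(k-i+1)J_{i-1}(t-1)\bigr].
\end{split}
\end{equation}
\end{enumerate}
The same relations hold if $\alpha^k$ is replaced by any product of loops in $\mathbb{C}\setminus\{0,-1\}$.
\end{lem}

\begin{proof}
Write $\partial_a=\partial/\partial z_a$. For polynomials $f_1,\dots,f_k$ in the $y_a$, the function $\sum_a\partial_a((1+z_a)f_a\omega_t)$ has integral zero over any product of loops. It equals $\omega_t$ times
\begin{multline}\label{ibp}
\sum_a(1+z_a)\partial_af_a+2\sum_{a<b}\frac{(1+z_a)f_a-(1+z_b)f_b}{z_a-z_b}\\
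-(q+k)\sum_a(1+y_a)f_a+(1-h)\sum_af_a+\frac{t}{1+\sigma}\sum_a(1+z_a)f_a .
\end{multline}
Note that $\omega_t/(1+\sigma)=\omega_{t-1}$.

For (i), take every $f_a=\tau$. Then \eqref{ibp} becomes
\[
-\tau'+\bigl(t-k(q+h)-j\bigr)\tau+\frac{t(k-1)}{1+\sigma}\,\tau .
\]

For (ii), let $f_a$ be the $i$th elementary symmetric polynomial in the $y_b$ with $b\neq a$. The first term of \eqref{ibp} vanishes. In the second, write $f_a=u+y_bv$ and $f_b=u+y_av$, where $u$ and $v$ involve neither $y_a$ nor $y_b$. The summand is then $u+(y_a+y_b+y_ay_b)v$. Counting monomials, we find that the last four terms of \eqref{ibp} are
\begin{gather*}
(k-i)(k+i-1)e_i+i(i+1)e_{i+1},\qquad -(q+k)\bigl[(k-i)e_i+(i+1)e_{i+1}\bigr],\\
(1-h)(k-i)e_i,\qquad te_i+\frac{t}{1+\sigma}\bigl[(k-i-1)e_i-(k-i+1)e_{i-1}\bigr].
\end{gather*}
For the last of these we used $\sum_az_af_a=\sigma e_i-(k-i+1)e_{i-1}$. Adding the four terms gives \eqref{R}.
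\end{proof}

Multiply \eqref{R} by $k-i$ and sum over $i$. The terms involving $t-1$ cancel, leaving
\begin{equation}\label{constraint}
\sum_{i=0}^kw_i(t)J_i(t)=0,\qquad w_i(t):=(k-i)(t-t_i)-i(k-i+1)(q+k-i+1).
\end{equation}
A direct computation gives
\begin{equation}\label{wdiff}
w_{k-1}(t-1)-w_k(t-1)=t-t_* .
\end{equation}

\subsection{One positive value}

Relation \eqref{lower} gives no information about $I_t(\tau)$ when $t-t_0-j=0$. The next lemma deals with that case.

\begin{lem}\label{positive}
We have $I_{t_0-1}(1)>0$.
\end{lem}

\begin{proof}
Let $N=kq$, so that $t_0-1=N+kh-1$. Let $G_j$ be the degree-$j$ part of
\[
G=\prod_a\bigl(1-(\sigma-z_a)\bigr)^{-h}.
\]
Since $1+z_a=(1+\sigma)-(\sigma-z_a)$, we have
\[
F_{t_0-1}=\sum_{j\geq0}G_j\cdot(1+\sigma)^{N-1-j}.
\]
The terms with $j<N$ are polynomials of degree less than $N$. So the degree-$N$ part of $F_{t_0-1}$ is $G_N$.

Now interpret the $z_a$ as the Chern roots of the dual tautological bundle $S^\vee$ on the Grassmannian $G(k,k+q)$, which has dimension $N$. Extracting the coefficient of $s_{(q^k)}$ amounts to integrating. Moreover, $G$ is the total Segre class of $U=(\bigwedge^{k-1}S)^{\oplus h}$. Hence $I_{t_0-1}(1)$ is the top self-intersection of the pullback of the hyperplane class under
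\[
\mathbb{P}(U)\longrightarrow\mathbb{P}\bigl((\textstyle\bigwedge^{k-1}\mathbb{C}^{k+q})^{\oplus h}\bigr),
\]
where $\mathbb{P}$ denotes the space of lines. A general point of $\mathbb{P}(U)$ is given by $h\geq2$ decomposable $(k-1)$-vectors. The first two define distinct hyperplanes of the fiber of $S$, and these span that fiber. So the map is generically injective, and the self-intersection is positive.
\end{proof}

\subsection{Nonvanishing}

Fix $g$. For $0\leq n\leq g$, say that {\it level $n$ vanishes} if $I_{g-i}(\tau)=0$ for every $i\geq0$ and every homogeneous symmetric $\tau$ with $i+\deg\tau=n$.

\begin{prop}\label{nonvanishing}
If $g\geq t_*$ and $k-1\leq\mu\leq g$, then level $\mu$ does not vanish.
\end{prop}

\begin{proof}
Suppose that level $\mu$ vanishes. Write $J(t)=(J_0(t),\dots,J_k(t))$.

\medskip
{\it Step 1: $J(g)=0$.} Let $0\leq n<\mu$, and assume that level $n+1$ vanishes. In particular $I_{g-n-1}(1)=0$, so $g-n\neq t_0$ by Lemma~\ref{positive}. For $i+\deg\tau=n$, relation \eqref{lower} at $t=g-i$ reads
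\[
(g-n-t_0)\,I_{g-i}(\tau)=0 .
\]
So level $n$ vanishes. By descending induction, all levels up to $\mu$ vanish. Since $\mu\geq k-1$, we get $J_i(g)=0$ for $i\leq k-1$, and also $J_{k-2}(g-1)=0$. Relation \eqref{R} with $i=k-1$ and $t=g$ now gives $J_k(g)=0$.

\medskip
{\it Step 2: uniqueness.} Let $\mathcal{S}$ be the vector space of arrays $(H_i(t))$, with $0\leq i\leq k$ and $0\leq t\leq g$, that satisfy all of the relations \eqref{R} and have $H(g)=0$. We claim that $\dim\mathcal{S}\leq1$.

Let $H\in\mathcal{S}$, and suppose that $H(t)=0$ for some $t\geq1$. The relations \eqref{R} for $i=0,\dots,k-2$ give successively $H_0(t-1)=\dots=H_{k-2}(t-1)=0$. The relation for $i=k$ then shows that
\[
H(t-1)=c\cdot(0,\dots,0,1,-1)
\]
for some scalar $c$. By \eqref{constraint} and \eqref{wdiff}, we have $(t-t_*)c=0$. So $H(t-1)=0$ unless $t=t_*$. It follows that $H(t)=0$ for $t_*\leq t\leq g$, and that $H=0$ as soon as $H_{k-1}(t_*-1)=0$. This proves the claim.

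\medskip
{\it Step 3: a second element of $\mathcal{S}$.} Move one variable to the other pole, and set
\[
J'_i(t)=\kappa\int_{\beta\times\alpha^{k-1}}e_i(y)\,\omega_t\,dz .
\]
By Lemma~\ref{rec}, $J'$ satisfies \eqref{R}. Near the point $P=(-1,0,\dots,0)$, the integrand has the form
\[
\Phi\cdot(1+z_1)^{-h}\prod_{a\geq2}z_a^{-q-k-1}
\]
with $\Phi$ holomorphic. So $J'_i(t)$ is a multiple of a Taylor coefficient of $\Phi$ at $P$, of total degree
\[
h-1+(k-1)(q+k)=t_*-1+(k-1)(k-2).
\]
On the other hand, $1+\sigma$ vanishes at $P$, and $\Delta^2$ vanishes there to order $(k-1)(k-2)$. So $\Phi$ vanishes to order at least $t+(k-1)(k-2)$. Hence $J'(t)=0$ for $t\geq t_*$, and $J'\in\mathcal{S}$.

By Steps 1 and 2, there are constants $(A,B)\neq(0,0)$ such that
\begin{equation}\label{dependence}
AJ_0(t)+BJ'_0(t)=0\qquad\text{for }0\leq t\leq g.
\end{equation}

\medskip
{\it Step 4: independence.} Let $\gamma$ be a large circle, so that $\alpha$ is homologous to $\gamma-\beta$ in $\mathbb{C}\setminus\{0,-1\}$. Set
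\[
Q_j(t)=\kappa\int_{\beta^j\times\gamma^{k-j}}\omega_t\,dz .
\]
Since $\omega_t$ is symmetric, we have
\[
J_0=\sum_j(-1)^j\binom kjQ_j,\qquad J'_0=\sum_j(-1)^{j-1}\binom{k-1}{j-1}Q_j .
\]
Thus \eqref{dependence} becomes
\begin{equation}\label{Qrel}
\sum_{j=0}^k(-1)^j\binom kj\Bigl(A-\frac jkB\Bigr)Q_j(t)=0\qquad\text{for }0\leq t\leq g.
\end{equation}

We claim that $Q_j$ is identically zero for $j>h$, and that for $j\leq h$,
\begin{equation}\label{Qorder}
Q_j(t)=0\ \text{ for }t<t_j,\qquad Q_j(t_j)\neq0 .
\end{equation}
Integration over $\beta^j$ extracts a Taylor coefficient of total degree $j(h-1)$ at $z_1=\dots=z_j=-1$. There $\Delta^2$ vanishes to order at least $j(j-1)$. This gives the first assertion.

For the second, put $u=k-j$ and $v=q+h-j\geq0$, so that $t_j=uv$. Expand $\omega_t$ at infinity in the $u$ variables $z_{j+1},\dots,z_k$. Each term has total degree in those variables at most
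\[
u(u-1)+2ju+t-u(q+k+h)=t-t_j-u .
\]
Integration over $\gamma^u$ extracts a term of total degree $-u$, so $Q_j(t)=0$ for $t<t_j$. When $t=t_j$, only the terms of top degree contribute. Then $Q_j(t_j)$ is $\kappa$ times the product of
\[
\int_{\beta^j}\Delta(z_1,\dots,z_j)^2\prod_{a\leq j}z_a^{-q-k}(1+z_a)^{-h}\,dz
\]
and
\[
\int_{\gamma^u}\Delta(z_{j+1},\dots,z_k)^2\,(z_{j+1}+\dots+z_k)^{uv}\prod_{a>j}z_a^{-u-v}\,dz .
\]
We evaluate both by \eqref{orth}, up to nonzero constants. With $\zeta_a=1+z_a$, the first is the coefficient of $s_{((h-j)^j)}(\zeta)$ in $\prod_{a\leq j}(1-\zeta_a)^{-q-k}$. By Cauchy's identity, this is the dimension of an irreducible representation of $GL_{q+k}$, since $j\leq q+k$. The second is the number of standard Young tableaux on a $u\times v$ rectangle. Neither is zero, which proves \eqref{Qorder}.

Finally, let $n=\min(h,k)\geq2$. Then $0\leq t_n<t_{n-1}<\dots<t_0$. Moreover $t_{n-1}\leq t_*\leq g$, because $t_{n-1}$ equals $(k-h+1)(q+1)$ if $h\leq k$, and $q+h-k+1$ if $h>k$. Evaluating \eqref{Qrel} at $t=t_n$ gives $kA=nB$. Evaluating it next at $t=t_{n-1}$ gives $kA=(n-1)B$. So $A=B=0$, a contradiction.
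\end{proof}

\begin{proof}[Proof of Theorem~\ref{moving}]
Take $h=h^1(L)$ and $q=r$. Clifford's theorem gives $m\geq2s$. By \eqref{smu} and the hypothesis $\mu\geq k-1$, it follows that
\[
g=m-s+h\geq s+h\geq t_*,\qquad \mu\leq s\leq g.
\]
Suppose that $\varphi(\Sigma)$ is empty or has dimension less than $\mu$. Then $\varphi_*[\Sigma]^{\rm vir}=0$. Both $\cW$ and $\theta$ are pulled back by $\varphi$, so every class $\tau(\cW^\vee)\theta^i$ with $i+\deg\tau=\mu$ has degree zero on $[\Sigma]^{\rm vir}$. By Lemma~\ref{numbers}, level $\mu$ vanishes. This contradicts Proposition~\ref{nonvanishing}.
\end{proof}

This completes the proof of Theorem~\ref{main}. Note that the argument never requires $\Sigma$ to have the expected dimension.

\section{Series without secant planes when $\mu=0$}

In this section we prove Theorem~\ref{boundary}, and we assume its hypotheses. By the remark closing Section 2, $\ell$ is complete. We use the notation of Section 3 with $h=h^1(L)$ and $q=r-1$. Thus
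\[
d=kr,\qquad s=(k-1)(q+2),\qquad g-t_*=m-2s\geq0 .
\]

The idea is to refine Macdonald's number to a divisor class. For $k=2$ this was done by Eisenbud, Lange, Martens and Schreyer \cite{ELMS}. Given any $M\in\Pic^m(C)$, let $E_M$ be its secant bundle on $C_d$, and let
\[
Z(M)=\det\bigl(c_{r-a+b}(E_M)\bigr)_{1\leq a,b\leq k}\in A_0(C_d).
\]
By Porteous' formula, $Z(L)$ is supported on the secant locus, so $Z(L)=0$. Its degree is Macdonald's number, which equals $[s_{(r^k)}]F_g=J_k(g)$ by Lemma~\ref{numbers}. This proves the first assertion of Theorem~\ref{boundary}. By \eqref{R} with $i=k$, we also get
\begin{equation}\label{Jk}
J_k(g-1)+J_{k-1}(g-1)=J_k(g)=0 .
\end{equation}

Let $\psi:A_0(C_d)\to\Pic(C)$ be the homomorphism sending a point $D$ to $\cO(D)$.

\begin{lem}\label{picard}
There are rational numbers $A$ and $B$ such that $\psi(Z(M))=AM+BK$ in $\Pic(C)\otimes\mathbb{Q}$ for every $M\in\Pic^m(C)$. Moreover, $A=\pm J_{k-1}(g-1)$.
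\end{lem}

\begin{proof}
On the Cartesian product $C^d$, the bundle $E_M$ has Chern roots $M_j-\sum_{i<j}\Delta_{ij}$, where the $\Delta_{ij}$ are the diagonals and $M_j$ is the pullback of $M$ from the $j$th factor. Use the relation $\Delta_{ij}^2=-K_i\Delta_{ij}$. It shows that every monomial of degree $d$ in these classes is either zero, or an exterior product of copies of $M$ and $-K$ placed on small diagonals. The image of such a product under $\psi$ is a combination of $M$ and $K$ whose coefficients are independent of $M$. This proves the first assertion.

To compute $A$, let $M$ vary in $T=\Pic^m(C)$. The morphism $M\mapsto\psi(Z(M))$ acts on $H^1$ as multiplication by $A$. That action is induced by the K\"unneth component in $H^1(T)\otimes H^{2d-1}(C_d)$ of the universal class $Z$ on $T\times C_d$. So we may work modulo $H^{\geq2}(T)$.

Under $(M,D)\mapsto M(-D)$, the theta class then pulls back to $\theta-\delta$, where $\delta\in H^1(T)\otimes H^1(C_d)$ is the Poincar\'e class. The direct image of the Poincar\'e bundle on $T$ contributes only its rank $s+1-h$. The computation in Lemma~\ref{numbers} therefore gives
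\[
Z\equiv\sum_jn_j(\theta-\delta)^jx^{d-j},\qquad n_j=[s_{(r^k)}]\,\frac{\sigma^j}{j!}\prod_a(1+z_a)^{-h}.
\]
The relevant component is $-\delta\sum_jjn_j\theta^{j-1}x^{d-j}$. For $\xi,\xi'\in H^1(C)=H^1(C_d)$, we have
\[
\int_{C_d}\xi\xi'\theta^{j-1}x^{d-j}=(g-1)_{j-1}\int_C\xi\xi'
\]
by \cite{M2}. Hence
\[
\pm A=\sum_jjn_j(g-1)_{j-1}=[s_{(r^k)}](\sigma F_{g-1})=J_{k-1}(g-1),
\]
where the last equality is Pieri's rule.
\end{proof}

Since $Z(L)=0$, we have $AL+BK=0$ in $\Pic(C)\otimes\mathbb{Q}$. If $A\neq0$, comparing degrees shows that $(2g-2)L-mK$ is torsion. So it remains to prove that $J_{k-1}(g-1)\neq0$ in each of the two cases of Theorem~\ref{boundary}.

\subsection{The case $r=1$}

Here $q=0$, and $J_i(t)=[s_{(1^i)}]F_t$ is the coefficient of $z^i$ in $(1+z)^t(1-z)^h$. Differentiating that product gives
\[
(i+1)J_{i+1}(t)=(t-h)J_i(t)-(t+h-i+1)J_{i-1}(t),\qquad 1\leq i\leq k-1.
\]
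Suppose that $J_{k-1}(g-1)=0$. Then $J_k(g-1)=0$ as well, by \eqref{Jk}. Since $k\leq g$, the last coefficient in the recurrence is nonzero at $t=g-1$. Running the recurrence downward gives $J_0(g-1)=0$. But $J_0=1$.

\subsection{The case $g\geq2m-3s+2$}

We may assume that $r\geq2$. Since $m=g+s-h$, the hypothesis says that
\begin{equation}\label{range}
g\leq2h+s-2 .
\end{equation}
Combining \eqref{constraint}, \eqref{wdiff} and \eqref{Jk}, we obtain
\begin{equation}\label{Aformula}
(m-2s)\,J_{k-1}(g-1)=-\sum_{i=0}^{k-2}w_i(g-1)\,J_i(g-1).
\end{equation}
We will show that the right side is nonzero.

\medskip
{\it Subcase: $k=2$.} By \eqref{range}, $w_0(g-1)=2(g-1-2q-2h)<0$. Suppose that $J_0(g-1)=0$. Then \eqref{R} with $i=1$ gives $(g-t_1)J_1(g)=0$. As $t_1<t_*\leq g$, level $1$ vanishes, contrary to Proposition~\ref{nonvanishing}.

\medskip
{\it Subcase: $k\geq3$.} We first show that every effective divisor $D_0$ of degree $n$, with $1\leq n\leq d-1$, imposes more than $n/2$ conditions on $\ell$. Suppose that it imposes $c\leq n/2$ conditions. Consider inclusions of a $g^{k-1}_{m-d}$ in $|L(-D_0)|$. For that problem $r$ is replaced by $r-n+c$, and $\mu$ by $k(n-c)-n>0$. Such an inclusion exists, trivially if $r-n+c\leq0$, and by Theorem~\ref{main} otherwise. It yields a $d$-secant $(d-r-1)$-plane to $\ell$, a contradiction.

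In particular, $\ell$ is very ample. A general hyperplane section consists of $m\geq2s$ points in linearly general position, so it imposes at least $2s-1$ conditions on quadrics. Hence
\[
h^0(L^2)\geq3s>2m-g+1 .
\]
So $L^2$ is special. It follows that $m\leq g-1$, that is, $h>s$.

Next, every $D\in C_{d-1}$ imposes independent conditions on $H^0(L^2)$. If not, let $D_0\leq D$ be a minimal divisor that fails to do so. Let $\lambda$ be a nonzero functional on $H^0(L^2|_{D_0})$ that kills the image of $H^0(L^2)$. By minimality, the form $(u,v)\mapsto\lambda(uv)$ on $H^0(L|_{D_0})$ is nondegenerate. The image of $V$ is isotropic for it, so $D_0$ imposes at most $\frac12\deg D_0$ conditions on $\ell$. We have just excluded this.

By Serre duality, $h^0(K\otimes L^{-2}(D))=h^0(K\otimes L^{-2})>0$. Therefore $h^0(\cO(D))=1$ for every $D\in C_{d-1}$.

Now let $\Sigma$ be the scheme of $(d-1)$-secant $(d-r-1)$-planes to $\ell$. It has expected dimension $k-1$, and it is nonempty by Theorem~\ref{moving}. Because $\ell$ has no $d$-secant $(d-r-1)$-plane, each included series $(L(-D),W)$ is complete and free of base points. So $\Sigma$ injects into the Picard variety, and evaluation at $p$ is a nowhere vanishing section of $\cW^\vee$. By P3 and P1, $\dim\Sigma=k-1$. Thus $[\Sigma]^{\rm vir}$ is a nonzero effective cycle, on which $\cW^\vee$, $\theta$ and $x$ are all ample. By Lemma~\ref{numbers} and P1,
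\[
g\,J_i(g-1)=\int_{[\Sigma]^{\rm vir}}c_i(\cW^\vee)\,\theta\,x^{k-2-i}>0,\qquad 0\leq i\leq k-2 .
\]

Finally, we check that $w_i(g-1)<0$ for $i\leq k-2$. Put $u=k-i$, so that
\[
w_i(g-1)=u(g-1-t_i)-(k-u)(u+1)(q+u+1),\qquad t_i=u(q+h-k+u).
\]
If $u=2$, then \eqref{range} gives $g-1-t_i\leq(k-3)q+4k-9$, and so $w_i(g-1)\leq-k(q+1)$. If $u\geq3$, then \eqref{range} and $h>s$ give $g-1-t_i<u(k-u)$, and again $w_i(g-1)<0$. So the right side of \eqref{Aformula} is positive. This completes the proof of Theorem~\ref{boundary}. \qed

\medskip
\noindent{\bf Remark.} For fixed $k$, $r$ and $h$, Macdonald's number $J_k(g)$ is a polynomial of degree $d$ in $g$. So at most $d$ genera can be exceptional. Smooth plane curves and the half-canonical curves of \cite{ELMS} give exceptions with $k=2$. We do not know whether there is any exception with $k\geq3$ and $h^1(L)\geq2$.

\end{document}
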